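\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dv}{\operatorname{div}}

\title[An entropy proof of the volume estimate]{An entropy proof of the volume estimate for the fractional Allen-Cahn equation and stationary nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\in(0,1/2)$ and $n\geq2$. Wang, Wei and Wu proved by quantitative stratification that, for bounded energy solutions of the fractional Allen-Cahn equation, the $r$-neighborhood of the transition set has volume $O(r)$. We give a short direct proof, based on the entropy of a measure along the heat flow. It uses no Reifenberg theorem, no compactness argument and no induction on scales or on the energy. The same argument gives their perimeter estimate for stationary nonlocal minimal surfaces, from which we also recover rectifiability.
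\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $n\geq2$, $s\in(0,1/2)$ and $\epsilon\in(0,1)$. This paper concerns bounded solutions $u:\R^n\to\R$ of the fractional Allen-Cahn equation
\begin{equation}\label{AC}
(-\Delta)^su+\epsilon^{-2s}W'(u)=0\quad\text{in }B_R.
\end{equation}
As in \cite{MSW,WWW}, the potential satisfies
\begin{itemize}
\item[(H1)] $W\in C^2(\R;[0,\infty))$;
\item[(H2)] $W$ vanishes exactly at $\pm1$, and $W''(\pm1)>0$;
\item[(H3)] $c_W^{-1}(|t|^{p-1}-1)\leq|W'(t)|\leq c_W(|t|^{p-1}+1)$ on $\R$, for some $p>1$ and $c_W>0$.
\end{itemize}
With $\gamma_{n,s}$ the normalizing constant of $(-\Delta)^s$, put
\begin{align*}
\mathcal E(u,B_R)&=\frac{\gamma_{n,s}}4\iint_{\R^{2n}\setminus(B_R^c\times B_R^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\\
\mathcal E_\epsilon(u,B_R)&=\mathcal E(u,B_R)+\epsilon^{-2s}\int_{B_R}W(u)\,dx.
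\end{align*}
A \emph{weak solution} of \eqref{AC} is a function of finite energy which is critical for $\mathcal E_\epsilon(\cdot,B_R)$ under perturbations supported in $B_R$.

The sharp interface counterpart of $\mathcal E_\epsilon$ is the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS},
\[
P_{2s}(E,B_R)=\frac1{2\gamma_{n,s}}\,\mathcal E(\chi_E-\chi_{E^c},B_R).
\]
A Borel set $E$ with $P_{2s}(E,B_R)<\infty$ is \emph{stationary} in $B_R$ if the derivative of $P_{2s}(\cdot,B_R)$ at $E$ vanishes along the flow of every vector field in $C^1_c(B_R;\R^n)$. Since this notion ignores null sets, $\partial E$ denotes, as usual, the set of points all of whose neighborhoods meet both $E$ and $E^c$ in positive measure.

Savin and Valdinoci \cite{SV} showed that minimizers of $\mathcal E_\epsilon$ converge to minimizers of $P_{2s}$ as $\epsilon\to0$. Millot, Sire and Wang \cite{MSW} showed that arbitrary solutions with bounded energy converge to stationary sets. They also bounded the volume of the $r$-neighborhood of the transition set by $C_\alpha r^\alpha$ for every $\alpha<1$. The optimal exponent $\alpha=1$ was reached by Wang, Wei and Wu \cite{WWW}, using the method of Naber and Valtorta \cite{NV}.

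\subsection{Main results}
Our purpose is to give a short proof of the main theorem of \cite{WWW}. We write $\cJ_r(A)$ for the open $r$-neighborhood of $A$ in $\R^n$.

\begin{thm}\label{thm volume}
Let $u$ be a weak solution of \eqref{AC} in $B_{40}$ with
\[
\|u\|_{L^\infty(\R^n)}\leq\Lambda_0,\qquad \mathcal E_\epsilon(u,B_{40})\leq\Lambda_1.
\]
For every $\tau\in(0,1)$ there is $c=c(n,s,\tau,\Lambda_0,\Lambda_1,W)$ such that
\begin{equation}\label{volume}
\Ln\Big(\cJ_r\big(\{|u|\leq1-\tau\}\cap\overline{B_1}\big)\Big)\leq cr\quad\text{for all }r\in[\epsilon,1].
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.3]{WWW}, with $\mathbf k_*=1$ in the notation used there and without the hypotheses on the convergence of the exterior data. The covering version \cite[Theorem 1.9]{WWW} is obtained in Remark \ref{rmk covering}. The sharp potential energy bounds of \cite[Proposition 1.5]{WWW} are applications of \eqref{volume}, and we do not repeat their derivation.
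\end{rmk}

The proof applies equally to stationary sets and yields \cite[Theorem 1.8]{WWW}.

\begin{thm}\label{thm perimeter}
Let $E$ be stationary in $B_R$ with $P_{2s}(E,B_R)\leq\Lambda_0$, and let $0<R_1<R$. Then $\partial E\cap B_{R_1}$ is $(n-1)$-rectifiable, and
\[
\mathcal H^{n-1}(\partial E\cap B_{R_1})\leq cR_1^{n-1},\qquad c=c(n,s,R,R_1,\Lambda_0).
\]
\end{thm}

Under the additional hypothesis of stability, $BV$ estimates were obtained earlier by Cinti, Serra and Valdinoci \cite{CSV} for sets, and by Cabr\'e, Cinti and Serra \cite{CCS} for \eqref{AC}.

\subsection{The Dirichlet-to-Neumann operator}
We write points of $\R^{n+1}_+$ as $\xi=(\xi',z)$ with $z>0$, and identify $x\in\R^n$ with $(x,0)$. The half ball of radius $\rho$ centered at $x\in\R^n$ is $\cB^+_\rho(x)$. Set $a=1-2s$. The extension of $u\in L^\infty(\R^n)$ is
\begin{equation}\label{extension}
U(\cdot,z)=K(\cdot,z)*u,\qquad K(h,z)=\sigma_{n,s}\frac{z^{2s}}{|(h,z)|^{n+2s}},
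\end{equation}
where $\sigma_{n,s}$ is chosen so that $\int K(h,z)\,dh=1$. If $u$ is a bounded weak solution of \eqref{AC}, then by \cite{CS} (see also \cite[Sections 2 and 3]{MSW}) $U$ is a weak solution of
\begin{equation}\label{ext equation}
\begin{cases}
\dv(z^a\nabla U)=0&\text{in }\cB_R^+,\\
d_s\lim_{z\to0}z^a\partial_zU=\epsilon^{-2s}W'(U)&\text{on }B_R,
\end{cases}
\end{equation}
with a constant $d_s>0$. The following notion lets us treat the two theorems together.

\begin{defi}\label{def stationary}
Let $U\in H^1(\cB_R^+,z^ad\xi)$ and $0\leq F\in L^1(B_R)$. The pair $(U,F)$ is \emph{stationary} in $\cB_R^+$ if
\begin{equation}\label{stationary}
d_s\int_{\cB_R^+}\Big[\frac12|\nabla U|^2\dv(z^a\bX)-z^a\,\nabla U\cdot D\bX\,\nabla U\Big]d\xi+\int_{B_R}F\sum_{i=1}^n\partial_iX_i\,dx=0
\end{equation}
for every $C^1$ vector field $\bX=(X_1,\dots,X_{n+1})$ which has compact support in $\{|\xi|<R\}$ and satisfies $X_{n+1}=0$ on $\{z=0\}$. For $|x|+\rho\leq R$, its energy and density are
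\[
\bE(\rho,x)=\frac{d_s}2\int_{\cB^+_\rho(x)}z^a|\nabla U|^2\,d\xi+\int_{B_\rho(x)}F,\qquad\Theta(\rho,x)=\frac{\bE(\rho,x)}{\rho^{n-2s}}.
\]
\end{defi}

We will take $F=\epsilon^{-2s}W(u)$ in Theorem \ref{thm volume} and $F=0$ in Theorem \ref{thm perimeter}. In both cases the interface consists of points where the density is bounded below, so the essential statement is this one.

\begin{thm}\label{thm density}
Let $(U,F)$ be stationary in $\cB_6^+$ with $\bE(6,0)\leq\Lambda$. For $\theta>0$ and $r\in(0,1]$, let $S=\{x\in\overline{B_1}:\Theta(r,x)\geq\theta\}$. Then
\[
\Ln(\cJ_r(S))\leq r\exp\Big(C(n)\big(2\Lambda/\theta\big)^{\frac n{2s}}\Big).
\]
\end{thm}

To prove it, we run the heat flow from the uniform probability measure $\mu$ on $\cJ_r(S)$. The entropy is at least $\log\Ln(\cJ_r(S))$ at all times, and at most $C(n)$ at time $1$. So it suffices to show that it grows by $\log(1/r)-C$ before time $1$. Its second derivative is determined by the covariance matrices of Gaussian localizations of $\mu$, and one small eigenvalue of these matrices already gives the required growth.

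The smallest eigenvalue plays the role of Jones' $\beta$-number, and it is controlled by the remainder in the monotonicity formula. This idea is the $L^2$ best approximation estimate of \cite{NV}, which is also used in \cite[Section 5]{WWW}. We use it in a pointwise form, as in K.~Wang and Y.~Wang \cite[Lemma 3.2]{WW}.

What changes is how the errors are added up. They enter the entropy linearly and are averaged against the fixed probability measure $\mu$, so Tonelli's theorem bounds their sum over all scales. We need no upper density bound for $\mu$, and the sum need not be small. This removes the discrete Reifenberg theorem, the inductive packing estimate, the dichotomy, the tree decomposition and the induction on the energy from the proof in \cite{WWW}. The compactness arguments are replaced by one Pohozaev inequality, \eqref{horizontal} below.

The identities for the entropy are classical; see \cite{Villani} for its second derivative and \cite{HN} for the covariance formula. Entropy along the heat flow was recently used by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} to obtain size estimates for measures satisfying a first order PDE. Apart from the extension \eqref{ext equation}, the only result quoted in the proof of Theorem \ref{thm volume} is the standard regularity statement in Lemma \ref{lem regularity}.

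Section \ref{sec prelim} contains the facts we need about the extension and about stationary pairs. The entropy inequality is proved in Section \ref{sec entropy}, and Theorem \ref{thm density} in Section \ref{sec density}. Theorems \ref{thm volume} and \ref{thm perimeter} are deduced in Sections \ref{sec volume} and \ref{sec perimeter}.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $B_\rho(x)$ is an open ball in $\R^n$, and $\partial^+\cB_\rho^+$ is the spherical part of $\partial\cB_\rho^+$. The center is omitted when it is the origin.
\item $\nabla$ is the full gradient, and $\nabla'U=(\partial_1U,\dots,\partial_nU)$.
\item Unless otherwise indicated, $C$ depends only on $n$ and $s$.
\end{itemize}

\section{Preliminaries}\label{sec prelim}

We first recall the regularity theory for \eqref{ext equation}; see \cite[Section 3]{MSW}, which builds on \cite[Section 4]{CabreSire}.

\begin{lem}\label{lem regularity}
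Let $U\in H^1(\cB_R^+,z^ad\xi)$ be a bounded weak solution of \eqref{ext equation}. Then $U$ is smooth in $\cB_R^+$, and $U$, $\nabla'U$ and $z^a\partial_zU$ extend continuously to $B_R$. If $\epsilon=1$, $R=2$ and $|U|\leq\Lambda_0$, then
\[
\|U(\cdot,0)\|_{C^{0,\alpha}(B_1)}\leq C(n,s,\Lambda_0,W)
\]
for some $\alpha=\alpha(n,s)\in(0,1)$.
\end{lem}

The next two lemmas are also known \cite{MSW}. Their proofs are short, so we include them.

\begin{lem}\label{lem energy}
The extension $U$ of $u\in L^\infty(\R^n)$ satisfies
\[
\int_{\cB_R^+}z^a|\nabla U|^2\,d\xi\leq C\,\mathcal E(u,B_R).
\]
\end{lem}

\begin{proof}
We have $\int\nabla K(h,z)\,dh=0$ and $|\nabla K|\leq CK/z$. Put $\omega=|(h,z)|/z$, and note that $\int K\omega^s\,dh$ is a finite constant. By the Cauchy-Schwarz inequality,
\[
|\nabla U(x,z)|^2\leq Cz^{-2}\int_{\R^n}K\omega^{-s}\,|u(x-h)-u(x)|^2\,dh.
\]
Multiply by $z^a$, integrate over $B_R\times(0,\infty)$, and use
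\[
\int_0^\infty z^{a-2}K\omega^{-s}\,dz=\sigma_{n,s}\int_0^\infty\frac{z^{s-1}\,dz}{|(h,z)|^{n+3s}}=\frac C{|h|^{n+2s}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem stationary}
If $U$ is a bounded weak solution of \eqref{ext equation} and $F=\epsilon^{-2s}W(U(\cdot,0))$, then $(U,F)$ is stationary in $\cB_R^+$.
\end{lem}

\begin{proof}
Since $\dv(z^a\nabla U)=0$, the bracket in \eqref{stationary} is the divergence of
\[
z^a\Big(\frac12|\nabla U|^2\bX-(\bX\cdot\nabla U)\nabla U\Big).
\]
Integrate it over $\{z>\delta\}$ and let $\delta\to0$. By Lemma \ref{lem regularity}, $|\nabla U|=O(z^{-a})$ on the support of $\bX$, so the boundary terms containing $X_{n+1}$ are $O(\delta^{1-a})$. By the boundary condition, $d_s$ times the remaining term tends to $\int_{B_R}\sum_{i\leq n}X_i\partial_iF$. An integration by parts gives \eqref{stationary}.
\end{proof}

Part (i) of the following lemma is the usual monotonicity formula \cite{CRS,CC,MSW}. Part (ii) says that the density decays unless $U$ varies in the horizontal directions.

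\begin{lem}\label{lem monotonicity}
Let $(U,F)$ be stationary in $\cB_R^+$ and let $|x|+\rho\leq R$.
\begin{itemize}
\item[(i)] $\Theta(\cdot,x)$ is nondecreasing, and
\begin{equation}\label{radial}
d_s\int_{\cB_\rho^+(x)}z^a\frac{|(\xi-x)\cdot\nabla U|^2}{|\xi-x|^{n+2-2s}}\,d\xi\leq\Theta(\rho,x).
\end{equation}
\item[(ii)] For every $k\geq1$,
\begin{equation}\label{horizontal}
\Theta(\rho/k,x)\leq k^{-2s}\Theta(\rho,x)+\Big(\frac k\rho\Big)^{n-2s}d_s\int_{\cB_\rho^+(x)}z^a|\nabla'U|^2\,d\xi.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Translate so that $x=0$. Write $\bE(t)=\bE(t,0)$, which is absolutely continuous in $t$, and $U_\nu=\xi\cdot\nabla U/|\xi|$. In \eqref{stationary} take $\bX=\phi(|\xi|)\xi$ and then $\bX=\phi(|\xi|)(\xi',0)$, and let $\phi$ approximate $\chi_{[0,t]}$. For almost every $t\in(0,\rho)$, we obtain respectively
\begin{align*}
t\bE'-(n-2s)\bE&=d_s\,t\int_{\partial^+\cB_t^+}z^aU_\nu^2+2s\int_{B_t}F,\\
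t\bE'-n\bE+d_s\int_{\cB_t^+}z^a|\nabla'U|^2&=d_s\int_{\partial^+\cB_t^+}z^a\Big(\frac{z^2}{2t}|\nabla U|^2-z\,\partial_zU\,U_\nu+tU_\nu^2\Big).
\end{align*}
The first identity gives $\partial_t\Theta(t,0)\geq d_st^{2s-n}\int_{\partial^+\cB_t^+}z^aU_\nu^2$. Since $\Theta\geq0$, (i) follows by integration.

In the second identity the integrand on the right is nonnegative, by Young's inequality. Therefore
\[
\big(t^{-n}\bE(t)\big)'\geq-t^{-n-1}d_s\int_{\cB_\rho^+}z^a|\nabla'U|^2\,d\xi.
\]
Integrating over $(\rho/k,\rho)$ and multiplying by $(\rho/k)^{2s}$ gives (ii).
\end{proof}

\section{An entropy inequality}\label{sec entropy}

This section involves no equation other than the heat equation. Let $A\subset B_2$ be a Borel set of positive measure, and let $\mu$ be the normalized Lebesgue measure on $A$. For $t>0$ and $y\in\R^n$, set
\[
G_t(y)=(2\pi t)^{-\frac n2}e^{-\frac{|y|^2}{2t}},\qquad p_t=G_t*\mu,\qquad d\mu_{t,y}(x)=\frac{G_t(y-x)}{p_t(y)}\,d\mu(x).
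\]
Each $\mu_{t,y}$ is a probability measure. Let $\Sigma_t(y)$ be its covariance matrix and $\lambda_t(y)\geq0$ the smallest eigenvalue of $\Sigma_t(y)$. Since the mean minimizes the quadratic deviation,
\begin{equation}\label{variance}
\lambda_t(y)|v|^2\leq v\cdot\Sigma_t(y)v\leq\int(b-x\cdot v)^2\,d\mu_{t,y}(x)\quad\text{for all }v\in\R^n,\ b\in\R.
\end{equation}
Finally, put
\[
\beta(t)=\int_{\R^n}\lambda_t(y)\,p_t(y)\,dy.
\]

\begin{prop}\label{prop entropy}
For every $\sigma\in(0,1)$,
\[
\Ln(A)\leq C(n)\,\sigma\exp\Big(\int_{\sigma^2}^1\beta(t)\,\frac{dt}{t^2}\Big).
\]
\end{prop}

\begin{proof}
Write $p=p_t$, $f=\log p$ and $H(t)=-\int p\log p\,dy$.

\textbf{Step 1.} The derivatives of $H$.

Since $\mu$ has bounded support, $p$ has Gaussian decay, and $f$ and its derivatives grow at most polynomially in $y$, locally uniformly in $t>0$. This justifies the differentiations and integrations by parts below.

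We have $\partial_tp=\frac12\Delta p$, and hence $\partial_tf=\frac12(\Delta f+|\nabla f|^2)$. It follows that $q=|\nabla f|^2$ satisfies
\[
\partial_tq=\tfrac12\Delta q+\nabla f\cdot\nabla q-|D^2f|^2.
\]
Therefore $H'=\frac12\int qp\geq0$, and
\begin{equation}\label{second derivative}
2H''=\int\big(\partial_tq+\tfrac12\Delta q\big)p=\int\dv(p\nabla q)-\int|D^2f|^2p=-\int|D^2f|^2p.
\end{equation}

\textbf{Step 2.} The growth of $H$.

Differentiating $f=\log\int G_t(y-x)\,d\mu(x)$ twice in $y$ gives
\[
D^2f=-\frac1tI+\frac1{t^2}\Sigma_t.
\]
Keeping only one eigenvalue of this matrix, we get
\[
|D^2f|^2\geq\Big(\frac1t-\frac{\lambda_t}{t^2}\Big)^2\geq\frac1{t^2}-\frac{2\lambda_t}{t^3}.
\]
By \eqref{second derivative}, $-H''(t)\geq\frac1{2t^2}-\frac{\beta(t)}{t^3}$. Taylor's formula at $t=1$ and $H'(1)\geq0$ now give
\begin{equation}\label{growth}
\begin{aligned}
H(1)-H(\sigma^2)&\geq-\int_{\sigma^2}^1(t-\sigma^2)H''(t)\,dt\\
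&\geq\log\frac1\sigma-\frac12-\int_{\sigma^2}^1\beta(t)\,\frac{dt}{t^2}.
\end{aligned}
\end{equation}

\textbf{Step 3.} The two endpoints.

Since $p_t\leq1/\Ln(A)$, we have $H(\sigma^2)\geq\log\Ln(A)$. By Jensen's inequality $\int p_1\log(G_1/p_1)\leq0$, and since $A\subset B_2$ this gives
\[
H(1)\leq-\int p_1\log G_1\leq\frac n2\log(2\pi)+\frac{n+4}2.
\]
Inserting both bounds in \eqref{growth} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm density}}\label{sec density}

\begin{proof}[Proof of Theorem \ref{thm density}]
The set $S$ is compact because $\Theta(r,\cdot)$ is continuous, and we may assume that it is nonempty. By Lemma \ref{lem monotonicity}(i),
\begin{equation}\label{upper density}
\Theta(\rho,x)\leq\Theta(4,x)\leq\Lambda\quad\text{for }x\in B_2,\ 0<\rho\leq4.
\end{equation}
In particular $\theta\leq\Lambda$, so $k:=(2\Lambda/\theta)^{1/(2s)}>1$. Let $A=\cJ_r(S)\subset B_2$. We must show that $\Ln(A)\leq r\exp(C(n)k^n)$. This is clear if $kr\geq1$, so suppose that $kr<1$. We use the notation of Section \ref{sec entropy} for this set $A$.

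\textbf{Step 1.} A lower bound for the horizontal energy.

Let $x_0\in S$ and $kr\leq\rho\leq1$. By monotonicity, $\Theta(\rho/k,x_0)\geq\theta=2\Lambda k^{-2s}$. Hence \eqref{horizontal} and \eqref{upper density} give
\begin{equation}\label{nondegeneracy}
d_s\int_{\cB_\rho^+(x_0)}z^a|\nabla'U|^2\,d\xi\geq\Lambda k^{-n}\rho^{n-2s}.
\end{equation}

\textbf{Step 2.} The estimate at one scale.

For $x\in A$ and $\ell>0$, define
\[
Q(x,\ell)=d_s\int_{\cB_\ell^+(x)\cap\cB_4^+(x)}z^a|(\xi-x)\cdot\nabla U(\xi)|^2\,d\xi.
\]
Fix $\rho\in[kr,1]$ and $y\in\R^n$, and put $t=\rho^2$. Applying \eqref{variance} with $v=\nabla'U(\xi)$ and $b=\xi\cdot\nabla U(\xi)$, we find that for almost every $\xi$,
\begin{equation}\label{pointwise}
\lambda_t(y)|\nabla'U(\xi)|^2\leq\int|(\xi-x)\cdot\nabla U(\xi)|^2\,d\mu_{t,y}(x).
\end{equation}
Let $x_0$ be a point of $S$ nearest to $y$. Every $x\in A$ lies within distance $r\leq\rho$ of $S$, so $|x_0-y|\leq|y-x|+\rho$. Consequently
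\[
\cB_\rho^+(x_0)\subset\cB^+_{2\rho+2|y-x|}(x)\cap\cB_4^+(x)\quad\text{for all }x\in A.
\]
Integrate \eqref{pointwise} over $\cB_\rho^+(x_0)$ against $d_sz^a\,d\xi$. By \eqref{nondegeneracy},
\[
\Lambda k^{-n}\rho^{n-2s}\lambda_t(y)\leq\int Q\big(x,2\rho+2|y-x|\big)\,d\mu_{t,y}(x).
\]
The point $x_0$ no longer appears. Multiply by $p_t(y)$, integrate in $y$, and substitute $y=x+\rho w$. Since $p_t(y)\,d\mu_{t,y}(x)=G_t(y-x)\,d\mu(x)$, the result is
\begin{equation}\label{one scale}
\Lambda k^{-n}\rho^{n-2s}\beta(\rho^2)\leq\iint Q\big(x,(2+2|w|)\rho\big)\,G_1(w)\,dw\,d\mu(x).
\end{equation}

\textbf{Step 3.} The sum over scales.

Let $m=n+2-2s$. For $x\in A$ and $L\geq1$, Tonelli's theorem, \eqref{radial} and \eqref{upper density} give
\[
\int_0^\infty Q(x,L\rho)\,\frac{d\rho}{\rho^{m+1}}=\frac{L^m}m\,d_s\int_{\cB_4^+(x)}z^a\frac{|(\xi-x)\cdot\nabla U|^2}{|\xi-x|^m}\,d\xi\leq L^{n+2}\Lambda.
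\]
Divide \eqref{one scale} by $\rho^{m+1}$ and integrate over $\rho\in(kr,1)$. As $\mu$ is a probability measure, we obtain
\[
\int_{(kr)^2}^1\beta(t)\,\frac{dt}{t^2}=2\int_{kr}^1\beta(\rho^2)\,\frac{d\rho}{\rho^3}\leq2k^n\int_{\R^n}(2+2|w|)^{n+2}G_1(w)\,dw=C(n)k^n.
\]
Proposition \ref{prop entropy} with $\sigma=kr$ yields $\Ln(A)\leq C(n)kr\exp(C(n)k^n)$. This is the desired bound, after enlarging $C(n)$.
\end{proof}

\section{Proof of Theorem \ref{thm volume}}\label{sec volume}

\begin{proof}[Proof of Theorem \ref{thm volume}]
Let $U$ be the extension of $u$, so that $|U|\leq\Lambda_0$, and let $F=\epsilon^{-2s}W(u)$. By Lemmas \ref{lem energy} and \ref{lem stationary}, $(U,F)$ is stationary in $\cB_6^+$ and $\bE(6,0)\leq C\Lambda_1$.

Let $x\in T:=\{|u|\leq1-\tau\}\cap\overline{B_1}$. The function $U(x+\epsilon\,\cdot)$ solves \eqref{ext equation} in $\cB_2^+$ with $\epsilon$ replaced by $1$. By the H\"older estimate in Lemma \ref{lem regularity}, there is $\delta=\delta(n,s,\tau,\Lambda_0,W)\in(0,1)$ such that $|u|\leq1-\tau/2$ in $B_{\delta\epsilon}(x)$. For $r\in[\epsilon,1]$, monotonicity then gives
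\[
\Theta(r,x)\geq\Theta(\epsilon,x)\geq\epsilon^{-n}\int_{B_{\delta\epsilon}(x)}W(u)\geq\Ln(B_\delta)\min_{|t|\leq1-\tau/2}W(t)=:\theta>0.
\]
Thus $T\subset\{x\in\overline{B_1}:\Theta(r,x)\geq\theta\}$, and \eqref{volume} follows from Theorem \ref{thm density}.
\end{proof}

\begin{rmk}\label{rmk covering}
The proof applies to any weak solution $U$ of \eqref{ext equation} in $\cB_6^+$ with bounds on $\|U\|_{L^\infty}$ and $\bE(6,0)$, whether or not it is an extension. Moreover, let $\{x_i\}_{i=1}^N$ be a maximal $r$-separated subset of $T$. The balls $B_r(x_i)$ cover $T$, while the balls $B_{r/2}(x_i)$ are disjoint and lie in $\cJ_r(T)$. Hence $N\leq C(n)c\,r^{1-n}$, which is the covering estimate of \cite[Theorem 1.9]{WWW}.
\end{rmk}

\section{Proof of Theorem \ref{thm perimeter}}\label{sec perimeter}

Here we quote two further results. First, if $E$ is stationary in $B_R$ and $U$ is the extension of $u=\chi_E-\chi_{E^c}$, then $(U,0)$ satisfies \eqref{stationary}; see \cite[Remark 2.15 and (6.2)]{MSW}. Second, by the theorems of De Giorgi and Federer \cite[Theorems 3.59 and 3.61]{AFP}, if $E$ has locally finite perimeter in an open set, then the points of that set at which $E$ has neither density $0$ nor density $1$ form an $(n-1)$-rectifiable set.

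\begin{proof}[Proof of Theorem \ref{thm perimeter}]
Let $u$ and $U$ be as above. By Lemma \ref{lem energy}, $\bE(R,0)\leq C\Lambda_0$.

\textbf{Step 1.} There is $\theta=\theta(n,s)>0$ such that $\Theta(\rho,x)\geq\theta$ whenever $x\in\partial E$ and $|x|+\rho<R$.

This is a clearing-out property, as in \cite[Section 6]{MSW}. The ball $B_{\rho/2}(x)$ contains Lebesgue points $y_\pm$ of $u$ with $u(y_\pm)=\pm1$, and $U(y_\pm,t)\to\pm1$ as $t\to0$. So for some $t<\rho/4$ there is a point $y$ on the segment $[y_-,y_+]$ with $U(y,t)=0$. Since $|\nabla U|\leq C/z$, we have $|U(\cdot,t)|\leq1/2$ in $B_{\delta t}(y)$ for some $\delta=\delta(n,s)\in(0,1)$. For almost every $y'$ in this ball,
\[
\frac14\leq|U(y',t)-u(y')|^2\leq\frac{t^{2s}}{2s}\int_0^tz^a|\partial_zU(y',z)|^2\,dz.
\]
Integrating in $y'$ gives $\Theta(2t,y)\geq1/C$. The claim follows, because $\Theta(2t,y)\leq\Theta(\rho/2,y)\leq2^{n-2s}\Theta(\rho,x)$.

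\textbf{Step 2.} The measure estimate.

Let $\rho_0=(R-R_1)/7$, $x\in\overline{B_{R_1}}$ and $0<\rho\leq\rho_0$. The pair $(U(x+\rho\,\cdot),0)$ is stationary in $\cB_6^+$, and its energy there is
\[
6^{n-2s}\Theta(6\rho,x)\leq6^{n-2s}\Theta(6\rho_0,x)\leq C\rho_0^{2s-n}\Lambda_0=:\Lambda.
\]
Write $E_{x,\rho}=(E-x)/\rho$, and let $c$ denote constants depending only on $n,s,R,R_1,\Lambda_0$. By Step 1 and Theorem \ref{thm density},
\begin{equation}\label{all scales}
\Ln\big(\cJ_r(\partial E_{x,\rho}\cap\overline{B_1})\big)\leq cr\quad\text{for }0<r\leq1.
\end{equation}
Covering $\overline{B_{R_1}}$ by finitely many balls $B_{\rho_0}(x)$, we get $\Ln(\cJ_r(\partial E\cap\overline{B_{R_1}}))\leq cr$ for $r\leq\rho_0$. As in Remark \ref{rmk covering}, $\partial E\cap\overline{B_{R_1}}$ is then covered by $cr^{1-n}$ balls of radius $r$. Letting $r\to0$ proves the bound on $\mathcal H^{n-1}(\partial E\cap B_{R_1})$.

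The function $u$ is almost everywhere constant on each ball that misses $\partial E$. Hence, for $R_2<R_1$ and small $h$,
\[
\int_{B_{R_2}}|u(y+h)-u(y)|\,dy\leq2\Ln\big(\cJ_{2|h|}(\partial E\cap B_{R_1})\big)\leq c|h|.
\]
So $E$ has locally finite perimeter in $B_{R_1}$.

\textbf{Step 3.} Rectifiability.

It remains to show that $E$ has neither density $0$ nor density $1$ at any $x\in\partial E\cap B_{R_1}$. Suppose otherwise. Take $\rho_j\to0$, and set $U_j=U(x+\rho_j\,\cdot)$ and $d_j(y)=\operatorname{dist}(y,\partial E_{x,\rho_j})$. The functions $u(x+\rho_j\,\cdot)$ are bounded and converge to a constant in $L^1_{loc}$, so $\nabla U_j\to0$ pointwise in $\R^{n+1}_+$ by \eqref{extension}.

Next, $u(x+\rho_j\,\cdot)$ is almost everywhere constant on $B_{d_j(y)}(y)$. Since $\int\nabla_hK\,dh=0$ and $|\nabla_hK|\leq CK/|(h,z)|$, it follows that
\[
|\nabla'U_j(y,z)|^2\leq\frac C{d_j(y)^2+z^2}.
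\]
As $0\in\partial E_{x,\rho_j}$, estimate \eqref{all scales} gives $\Ln(\{d_j<t\}\cap B_{1/2})\leq ct$ for all $t>0$. Therefore
\[
z^a\int_{B_{1/2}}|\nabla'U_j(y,z)|^2\,dy\leq cz^a\int_0^\infty\frac{t^2\,dt}{(t^2+z^2)^2}\leq cz^{-2s}.
\]
The right side is integrable on $(0,1)$ because $s<1/2$. Dominated convergence, first in $y$ and then in $z$, shows that $\int_{\cB_{1/2}^+}z^a|\nabla'U_j|^2\,d\xi\to0$.

Now apply \eqref{horizontal} to $U_j$ at the origin with $\rho=1/2$, use Step 1, and let $j\to\infty$. We obtain $\theta\leq k^{-2s}\Lambda$ for every $k\geq1$, which is impossible.
\end{proof}

\end{document}
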